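\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Racetrack superpotential and primordial black hole\\ dark matter in Starobinsky-like supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a racetrack function, made of a constant and two exponentials of the inflaton superfield, to the superpotential of the Cecotti-Kallosh model. This function creates an inflection point on the Starobinsky plateau, ends inflation, and provides a Minkowski vacuum. At leading order in slow roll the passage to ultra-slow roll has an elementary exact solution. Expanding around it, we derive the height, position and fall-off of the peak in the scalar power spectrum analytically. The mass of the primordial black holes can be placed anywhere in the asteroid window $10^{17}$--$10^{22}$~g while the scalar tilt takes either the Planck or the ACT central value, with 55 e-folds and no externally chosen kick velocity. The relations $r=3(1-n_s)^2$ and $\alpha_s=-(1-n_s)^2/2$ hold independently of the black hole mass. One further holomorphic term gives the positive running favored by ACT and keeps the peak. The best earlier result in this class of models was $2\cdot10^{17}$~g with $n_s\approx0.961$.
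\end{abstract}

\section{Introduction}

The cosmic microwave background (CMB) probes only a few e-folds of inflation. The remaining e-folds may contain a large peak of curvature perturbations, whose collapse gives primordial black holes (PBH). For masses between about $10^{17}$ and $10^{22}$~g, the PBH could be all of the dark matter \cite{GK}. The usual source of the peak is a near-inflection point \cite{INN,GBRM,BT} or a small bump \cite{MS} in the inflaton potential.

It is difficult to combine such a peak with a plateau of the Starobinsky type \cite{Star}. Only 30--35 e-folds separate the CMB scales from the peak, and this normally makes the tilt $n_s$ too red \cite{Iac}. The data from the Atacama Cosmology Telescope (ACT) sharpen the problem, because they raise $n_s$ and mildly prefer a positive running $\alpha_s$. The commonly studied inflection-point models give a negative running whose size grows with the PBH mass \cite{FK,AIV,SIV}.

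Supergravity models of PBH formation were built, for example, in Refs.~\cite{AAK,WGL,AK}. Aoki, Ishikawa and Ketov \cite{AIK} proposed adding a holomorphic function $g$ to the superpotential of the Cecotti-Kallosh model \cite{CK}. With a quadratic $g$, good agreement with Planck restricted the masses to about $10^{14}$~g. With a cubic $g$, Ishikawa and Ketov \cite{IK} reached $2\cdot10^{17}$~g at $n_s\approx0.961$, for a pivot scale leaving the horizon 64 e-folds before the end of inflation. That tilt is $4\sigma$ below the ACT value. In both papers the height of the peak depends on a velocity kick that is assigned by hand at a saddle point.

Outside supergravity, a recent numerical search \cite{Peng} found 19 single-field potentials with PBH dark matter and the ACT tilt. Each of them needs a separate term at large field values, and the running was not among the targets. A two-field extension of $R^2$ inflation \cite{WKY} fits the ACT data, but its running disfavors masses above $10^{20}$~g.

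In this paper we keep the K\"ahler potential and the form of the superpotential of Ref.~\cite{AIK}, and take $g$ of the racetrack type \cite{KKLT,KL}. We show that the CMB tilt, the PBH mass and the height of the peak can then be chosen independently, with no large-field term. The tilt is raised because inflation ends early on the plateau. That idea is known from hybrid $\alpha$-attractors \cite{hyb,BLKF} and from step or waterfall modulations \cite{Zhang,KLY,WZCL}. Analytic treatments of ultra-slow roll in specially designed potentials are also known \cite{Karam,Cruces}. Our contribution is a three-term superpotential that produces the inflection point, the exit and the vacuum together, and the analytic solution of the resulting model.

Section 2 fixes the notation. Section 3 introduces the function $g$ and finds the vacuum. In Section 4 we solve for the inflationary trajectory and obtain the CMB observables. Section 5 deals with initial conditions and the sinflaton. Section 6 contains the power spectrum and our main result on the PBH masses. Section 7 extends the model to positive running, and Section 8 concludes. Two technical derivations are given in the Appendices.

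All results are analytic expansions in two small parameters, with the order of the errors indicated. No numerical integration was performed. We set $M_{\rm Pl}=1$.

\section{Setup}

The model of Ref.~\cite{AIK} has an inflaton superfield $T$ and a goldstino superfield $C$, with
\be
K=-3\ln\left(T+\bar T-|C|^2+\zeta\frac{|C|^4}{T+\bar T}\right),\qquad W=MC(T-1)+g(T).
\ee
Following Ref.~\cite{AIK}, we work at $C=0$. This is exact for a nilpotent $C$ \cite{ADFS}. For an unconstrained $C$ and $g\neq0$ it is an approximation, which is justified for large $\zeta$ in Appendix A. Writing $T=t+iy$, we have
\be\label{V}
\mathcal L=-\frac{3}{4t^2}\left[(\partial t)^2+(\partial y)^2\right]-V,\qquad
V=\frac{M^2|T-1|^2+2t|g_T|^2-6\,{\rm Re}(g_T\bar g)}{12t^2},
\ee
where $g_T=dg/dT$. The canonical inflaton is $\varphi=\sqrt{3/2}\,\ln t$, and $y$ is the sinflaton. For $g=0$ and $y=0$ we recover the Starobinsky potential $V_0(1-1/t)^2$, with $V_0=M^2/12$.

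If $g$ is real on the real axis, $V$ is even in $y$, so that $y=0$ is a consistent trajectory. With primes denoting derivatives with respect to the e-folds $N$, the equation of motion on it is
\be\label{eom}
t''-\frac{t'^2}{t}+(3-\epsilon)\left(t'+\frac23t^2\,\partial_t\ln V\right)=0,\qquad \epsilon=\frac{3t'^2}{4t^2}.
\ee
On the plateau it gives $t'\simeq-4/3$. Hence $e^{-aT}$ with $a=O(1)$ changes by a factor of order one per e-fold, however large $t$ is. The exponentials rejected in Ref.~\cite{AIK} were those of the disk variable $Z=(T-1)/(T+1)$, which is almost constant on the plateau.

At the pivot scale $k_*=0.05~{\rm Mpc}^{-1}$ we use $A_s=2.1\cdot10^{-9}$, the bound $r<0.036$ \cite{BK}, and
\begin{align}
&n_s=0.9649\pm0.0042 &&\text{(Planck \cite{Planck})},\\
&n_s=0.9743\pm0.0034,\quad \alpha_s=0.0062\pm0.0052 &&\text{(ACT, Planck, lensing, BAO \cite{ACT})}.\label{act}
\end{align}

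\section{Adding a racetrack superpotential}

\subsection{The $g$-function and the scalar potential}

We choose
\be\label{g}
g(T)=M\left[g_0+\frac{Aw-\tfrac12Bw^2}{6ag_0}\right],\qquad w=e^{-a(T-t_c)},\qquad g_0^2=\frac29\,t_0^3 ,
\ee
with positive parameters. A shift of $t_c$ rescales $A$ and $B$, so we can set $B=4/9$. The value of $t_0$ will be fixed by the vanishing of the vacuum energy. Three free parameters remain: $a$, $A$ and $t_c$. Our first small parameter is
\be
h=1/t_c ,
\ee
which is of the order of the slow-roll parameter $\eta$ on the plateau. In the applications $h$ is between $0.015$ and $0.033$.

Define $Y=Aw-Bw^2$ and $\tilde Y=Aw-\tfrac12Bw^2$. Then $g_T=-MY/(6g_0)$, and Eq.~(\ref{V}) gives exactly $V=V_0\,\cU/t^2$ with
\be\label{U}
\cU=|T-1|^2+{\rm Re}\,Y+\frac{t}{4t_0^3}|Y|^2+\frac{3}{4at_0^3}{\rm Re}\big(Y\overline{\tilde Y}\big).
\ee
We also write
\be
x=a(t_c-t),\qquad s=|w|=e^x .
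\ee
The field moves toward larger $x$ and passes through three regions. For $s\ll1$ the potential is the Starobinsky one. For $s=O(1)$ the term ${\rm Re}\,Y$ changes the height of the potential only by $O(h^2)$, but changes its slope by a factor of order one. For $s=O(t_c)$ the potential falls to its minimum.

\subsection{The Minkowski vacuum}

In the last region $t=t_c-O(\ln t_c)$. With $u=Bs^2/(2t^2)$ we have $Y\simeq-2t^2u$ at $y=0$, and Eq.~(\ref{U}) becomes
\be\label{vac}
V/V_0=1-2u+(t_c/t_0)^3u^2+O(h\ln t_c).
\ee
This has a non-degenerate minimum at $u=(t_0/t_c)^3$, where $V/V_0=1-(t_0/t_c)^3$. That value has a simple zero at $t_0=t_c$. By the implicit function theorem, the minimum of the exact potential is therefore Minkowski for some $t_0=t_c+O(\ln t_c)$. It lies at $s\simeq3t_c/\sqrt2$, and the potential leading to it is $V\simeq V_0(1-u)^2$.

In the sinflaton direction, Eq.~(\ref{U}) gives at $y=0$
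\be\label{Uyy}
\partial_y^2\,\cU=2-a^2\left(As-4Bs^2\right)+\frac{a^2ABs^3}{t_0^3}\left(\frac t2+\frac9{8a}\right).
\ee
This is positive for all $s\ge A/(4B)$, so the vacuum is a strict local minimum. Supersymmetry is broken there, with $m_{3/2}\simeq M/6$, which equals the Hubble value $H$ on the plateau. The neighboring minima at $y\ne0$ have positive energy, see Appendix A.

\section{Inflationary trajectory and CMB observables}

\subsection{The first slow-roll stage}

Let the pivot scale leave the horizon at $t=t_*$, a number $N_1$ of e-folds before the field reaches $t_c$. At that time $s\sim e^{-4aN_1/3}$, which is negligible. The potential slow-roll parameters are then $\epsilon_V\simeq4/(3t_*^2)$ and $\eta_V\simeq-4/(3t_*)$. Up to relative errors $O(h)$,
\be\label{ns}
t_*=t_c+\frac43N_1,\qquad n_s=1-\frac{8}{3t_*},\qquad A_s=\frac{M^2t_*^2}{384\pi^2},
\ee
\be\label{ra}
r=3(1-n_s)^2,\qquad \alpha_s=-\tfrac12(1-n_s)^2 .
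\ee
The PBH mass will fix $N_1$, and the free parameter $t_c$ then fixes $n_s$. At the ACT tilt, Eq.~(\ref{ra}) gives $r=0.0020$ and $\alpha_s=-3.3\cdot10^{-4}$. The latter is $1.3\sigma$ from the value in Eq.~(\ref{act}), whatever the PBH mass.

\subsection{The ultra-slow-roll phase}

For $s=O(1)$ we insert Eq.~(\ref{U}) into Eq.~(\ref{eom}) and expand in $h$. The last two terms of Eq.~(\ref{U}), as well as $\epsilon$, enter only at order $h^2$. We obtain
\be\label{eom1}
x''+3x'+\frac ha\,x'^2=4a(1+h)-2a^2(1+2h)\left(As-2Bs^2\right)-4ah\left(As-Bs^2\right)+O(h^2).
\ee
We first set $h=0$ and return to finite $h$ in Sec.~4.4. Let us trade $a$ and $A$ for $\mu$ and $\sigma$,
\be\label{par}
\lambda=3+\mu,\qquad a=\frac{3\lambda}4,\qquad A=\frac89\left(1+\frac3\lambda\right)(1-\sigma).
\ee
Then
\be\label{red}
x''+3x'=F(x),\qquad F=\lambda(1-s)(3-\lambda s)+\lambda(\lambda+3)\sigma s .
\ee
For $\sigma=0$ this equation has the exact solution
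\be\label{logi}
x'=\lambda(1-s),\qquad s=\frac1{1+e^{-\lambda N}} .
\ee
Indeed, Eq.~(\ref{logi}) implies $x''=-\lambda^2s(1-s)$, and adding $3x'$ gives $F$. In the past the solution tends to the slow-roll attractor $x'=\lambda$, that is $t'=-4/3$. In the future it stops at $x=0$.

We call $\mu=\sigma=0$, or $a=9/4$ and $A=16/9$, the critical point. There $F=9(1-s)^2$, so $x=0$ is a stationary inflection point. The field approaches it in ultra-slow roll, $x'\propto e^{-3N}$. We detune from the critical point by
\be\label{Lc}
\sigma=\frac1{18L^2},\qquad \mu=\frac{2c}L,\qquad L\gg1,\quad c>0\ \text{fixed}.
\ee
Our second small parameter is $1/L$. It will be about $0.05$.

Write $x=x_0+\sigma x_1+\dots$, where $x_0$ is the solution (\ref{logi}). Then
\be
x_1''+3x_1'-F_x(x_0)\,x_1=\lambda(\lambda+3)s,\qquad F_x=dF/dx ,
\ee
with $F_x$ taken at $\sigma=0$. For $N\le\ln L$ we may put $\lambda=3$ here, at the cost of a relative error $O(\ln L/L)$. The function $x_0'=3(1-s)$ solves the homogeneous equation, and $e^{3N}x_0'=3s$. Multiplying by $3s$ and integrating from the past, we find
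\be
x_1'+3s\,x_1=-6\left[1+\frac{\ln(1-s)}{s}\right].
\ee
At large $N$ the right-hand side tends to $18N-6$, so that $x_1\to6N-4$. At $N=\ln L$ we have $x_0,x_0'=O(L^{-3})$, and therefore
\be\label{land}
x=O\!\left(\frac{\ln L}{L^2}\right),\qquad x'=6\sigma\left[1+O\!\left(\frac{\ln L}{L}\right)\right].
\ee
Thus the field arrives at $x\simeq0$ with a small velocity that is determined by the superpotential.

\subsection{The second slow-roll stage}

For $x=O(1/L)$ we have $F=18\sigma+3\mu x+9x^2+O(L^{-3})$ and $F_x=O(1/L)$. The slow-roll equation $x'=F/3$ then holds with relative error $O(1/L)$, and Eq.~(\ref{land}) shows that the field is already on this slow-roll branch. In the variables $\xi=3Lx$ and $\tau=N/L$ it reads
\be\label{ric}
\frac{d\xi}{d\tau}=1+2c\,\xi+\xi^2,\qquad \xi(0)=0 .
\ee
With $c=\cos\psi$, where $\psi$ is imaginary for $c>1$, the solution is
\be\label{xi}
\xi=\frac{\sin(\tau\sin\psi)}{\sin(\psi-\tau\sin\psi)},\qquad
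x'=6\sigma\,\frac{\sin^2\psi}{\sin^2(\psi-\tau\sin\psi)} .
\ee
It diverges at
\be\label{tau}
\tau_e(c)=\int_0^\infty\frac{d\xi}{1+2c\xi+\xi^2}=\frac{\psi}{\sin\psi},
\ee
which decreases monotonically from $\pi/2$ to $0$ as $c$ grows from $0$ to $\infty$.

For $1/L\ll x\ll1$ the true velocity is $x'\simeq3x^2[1+O(x)]$. The correction changes $\int dx/x'$ by $O(\ln L)$. For $x\gtrsim1$ the force is positive and grows as $9s^2$ until the region of Eq.~(\ref{vac}). The field thus reaches the vacuum within $O(1)$ further e-folds. There $V=0$ and $\epsilon=3$, so inflation has ended. The number of e-folds between $N=0$ and $\epsilon=1$ is
\be\label{N2}
N_2=L\,\tau_e(c)+O(\ln L).
\ee

\subsection{Finite $t_c$}

The detuning $\sigma$ is smaller than $h$, so we must check that the construction survives at $h\neq0$.

At the critical point, the system for $(x,x')$ has a fixed point with eigenvalues $0$ and $-3$. The center manifold theorem, with its strong stable foliation \cite{Fen}, applies to all nearby equations and gives smooth dependence on parameters. It states that there is an invariant curve with a flow $x'=f(x)$, and that every nearby trajectory approaches one solution on that curve exponentially fast. Let $x_b$ be the position at $N=0$ of the solution approached by the inflationary attractor, and define
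\be
6\hat\sigma=f(x_b),\qquad \hat\mu=f_x(x_b).
\ee
At $h=0$, Secs.~4.2 and 4.3 give $\hat\sigma=\sigma$ and $\hat\mu=\mu+O(\sigma)$ to first order in the detunings. The map $(a,A)\mapsto(\hat\mu,\hat\sigma)$ therefore has a non-zero Jacobian. By the inverse function theorem, for small $h$ it still covers a neighborhood of $(0,0)$. Also $f_{xx}=6+O(h)$.

Consequently, the formulae above hold with relative errors $O(h)$ once $(\mu,\sigma)$ are understood as $(\hat\mu,\hat\sigma)$, the distances from the exact critical point. We drop the hats from now on. Since $t_0$ enters Eq.~(\ref{eom1}) only at order $h^2$, the vacuum energy can be tuned simultaneously.

The first correction can be found explicitly. For $x'=3(1-s/s_0)$, the left-hand side of Eq.~(\ref{eom1}) equals $9(1+h/a)(1-s/s_0)^2$. Matching the three powers of $s$ gives $s_0=1-4h/9$ and
\be\label{crit}
a_{\rm crit}=\frac94\left[1-\frac{5}{9}h+O(h^2)\right],\qquad A_{\rm crit}=\frac{16}9\left[1-\frac89h+O(h^2)\right].
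\ee
These shifts are below $3\%$ for the values of $t_c$ used here.

\section{Dependence upon initial conditions}

On the plateau, deviations of $t'$ from the attractor decay as $e^{-3N}$. The inflaton initial conditions thus affect the ultra-slow-roll phase only at order $e^{-3N_1}\sim e^{-90}$, far below $\sigma$.

Because $V$ is even in $y$, the sinflaton decouples from the curvature perturbation at linear order. Let $k_c$ be the scale leaving the horizon at $N=0$, and $\kappa=k/k_c$. Equations (\ref{V}) and (\ref{Uyy}) give, at leading order,
\be
\delta y''+3\,\delta y'+\left(\kappa^2e^{-2N}+4+F_x\right)\delta y=0 .
\ee
On the plateau the mass squared is $4H^2$. During the transition $F_x\simeq-18s(1-s)$, so the mass squared briefly drops to $-H^2/2$.

This dip is harmless. For a real solution, let $\mathcal E=\delta y'^2+(4+\kappa^2e^{-2N})\,\delta y^2$. Then
\be
\mathcal E'\le-6\,\delta y'^2-2F_x\,\delta y\,\delta y'\le\frac{F_x^2}{6}\,\delta y^2\le\frac{F_x^2}{24}\,\mathcal E .
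\ee
Along the critical trajectory $dN=ds/[3s(1-s)]$, so that $\int F_x^2\,dN=108\int_0^1s(1-s)\,ds=18$. Hence $\sqrt{\mathcal E}$ grows by at most $e^{3/8}<1.5$, for every $k$. During the second stage the mass squared is again at least $4H^2$, and $\delta y$ decays as $e^{-3N/2}$. By Eq.~(\ref{Uyy}) the mass squared stays positive down to the vacuum.

The trajectory is therefore a single-field attractor. The kick velocity of Refs.~\cite{AIK,IK} is replaced by the calculated velocity in Eq.~(\ref{land}).

\section{Power spectrum and PBH masses}

\subsection{The peak}

The inflaton perturbation $Q$ in the flat gauge obeys, up to terms $O(h)$,
\be\label{Q}
Q''+3Q'+\left(\kappa^2e^{-2N}-F_x\right)Q=0 ,
\ee
and the curvature perturbation is $\mathcal R\propto Q/x'$. We normalize the Bunch-Davies solution so that $|Q|\to1$ at late times when $F_x=0$. The spectrum is then
\be\label{P0}
\cP=\cP_0\left|\frac{3Q}{x'}\right|^2_{\rm late},\qquad \cP_0=A_s\,(t_c/t_*)^2 ,
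\ee
where $\cP_0$ is the Starobinsky slow-roll value at $t_c$.

On the critical trajectory, $F_x=-18s(1-s)$ vanishes at late times, and $|Q|^2$ tends to a constant $\Sigma(\kappa)$. This function contains no parameters. In Appendix B we show that
\be\label{Sig}
\Sigma\simeq\frac{16\pi^2}{2187}\,\kappa^4\quad(\kappa\to0),\qquad
\Sigma=1-\frac{9\pi}{\kappa^3}+o(\kappa^{-3})\quad(\kappa\to\infty),
\ee
and that $\Sigma<1$ for $\kappa\le4.6$, while $\Sigma<1.3$ for all $\kappa$. The $\kappa^4$ growth is the familiar one \cite{BCP}.

Now take the detuned trajectory and a fixed $\kappa$. Up to $N=\ln L$, the coefficient $F_x$ differs from its critical value by $O(1/L)$. At that time, therefore, $|Q|^2=\Sigma\,[1+O(\ln L/L)]$, and $x'$ is given by Eq.~(\ref{land}). At the same time $\mathcal R'/\mathcal R=O(1/L)$ and $\kappa^2e^{-2N}=O(L^{-2})$. The equation
\be
\mathcal R''+\left(3+2x''/x'\right)\mathcal R'+\kappa^2e^{-2N}\mathcal R=0 ,
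\ee
in which $x''/x'\ge-O(1/L)$ from then on, shows that $\mathcal R$ is frozen to this accuracy. We get $\cP=\cP_0\Sigma/(2\sigma)^2$.

Modes with $\ln\kappa=O(L)$ are deep inside the horizon during the transition and leave it during the second slow-roll stage. For them $|Q|\simeq1$, and $x'$ is given by Eq.~(\ref{xi}) at horizon exit. The two ranges combine into
\be\label{P}
\cP(k)\simeq\cP_p\,\Sigma(\kappa)\,\frac{\sin^4(\psi-\tau\sin\psi)}{\sin^4\psi},\qquad
\cP_p=(3L)^4\,\cP_0,\qquad \tau=\frac{\max(0,\ln\kappa)}{L}.
\ee
The relative errors are $O(h)$ and $O(\ln L/L)$, for fixed $\kappa$ or for fixed $\tau<\tau_e$.

At leading order the maximum lies between $\cP_p$ and $1.3\,\cP_p$, within $O(\ln L)$ e-folds of $k_c$. For $1\ll\ln\kappa\ll L$ the last factor in Eq.~(\ref{P}) is $\kappa^{-2\mu}$. Together with Eq.~(\ref{Sig}), this gives a maximum at $\kappa^3\simeq27\pi/(2\mu)$. For our parameters that is about two e-folds after $k_c$, and we use $k_p=e^2k_c$ in the estimates below.

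\subsection{The masses}

For PBH formed during radiation domination we use \cite{BT}
\be\label{M}
M_{\rm PBH}\simeq10^{18}\,{\rm g}\left(\frac{7\cdot10^{13}\,{\rm Mpc}^{-1}}{k_p}\right)^2,\qquad\text{i.e.}\qquad
N_1\simeq32.9-\frac12\ln\frac{M_{\rm PBH}}{10^{18}\,{\rm g}} .
\ee

We can now state the main result. Let $A_s$, $n_s$, $M_{\rm PBH}$, $\cP_p$ and the number $N_*=N_1+N_2$ of e-folds after the pivot exit be prescribed. Equation (\ref{M}) gives $N_1$, and Eqs.~(\ref{ns}), (\ref{N2}) and (\ref{P}) are solved by
\be\label{inv}
t_*=\frac{8}{3(1-n_s)},\qquad t_c=t_*-\frac43N_1,\qquad
L=\frac13\left(\frac{\cP_p\,t_*^2}{A_s\,t_c^2}\right)^{1/4},\qquad
\tau_e(c)=\frac{N_*-N_1}{L},
\ee
with $M$ fixed by $A_s$. The last equation has a unique solution $c>0$ whenever
\be\label{cond}
0<N_*-N_1<\frac\pi2\,L .
\ee
Thus \emph{any set of values obeying Eq.~(\ref{cond}), with $t_c\gg1$ and $L\gg1$, is realized by the superpotential (\ref{g})}. The map from parameters to observables is non-degenerate, so small corrections to it only shift the required parameters.

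We take $\cP_p=10^{-2}$, the criterion for efficient PBH production used in Ref.~\cite{AIK}, and $N_*=55$, as appropriate for prompt reheating. Across the asteroid window, and for $n_s$ between the Planck and ACT values, Eq.~(\ref{inv}) gives $t_c>30$ and $L>19$. Then $\pi L/2\gtrsim30$, while $N_*-N_1$ lies between 21 and 27. The condition (\ref{cond}) holds throughout. Table~\ref{tab} gives examples.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccccc}
\toprule
$n_s$ & $M_{\rm PBH}$ (g) & $t_c$ & $N_2$ & $L$ & $c$ & $\mu$ & $10^4\sigma$ & $r$ & $\alpha_s$\\
\midrule
0.9649 & $10^{17}$ & 31 & 21.0 & 24.5 & 1.5 & 0.12 & 0.9 & 0.0037 & $-0.0006$\\
0.9649 & $10^{22}$ & 38 & 26.7 & 21.9 & 0.5 & 0.04 & 1.2 & 0.0037 & $-0.0006$\\
0.9743 & $10^{17}$ & 58 & 21.0 & 20.7 & 1.0 & 0.09 & 1.3 & 0.0020 & $-0.0003$\\
0.9743 & $10^{20}$ & 63 & 24.4 & 20.0 & 0.5 & 0.05 & 1.4 & 0.0020 & $-0.0003$\\
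0.9743 & $10^{22}$ & 66 & 26.7 & 19.5 & 0.2 & 0.02 & 1.5 & 0.0020 & $-0.0003$\\
\midrule
0.9743 & $10^{20}$ & 63 & 24.4 & 19.1 & 0.4 & 0.04 & 1.5 & 0.0024 & $+0.0062$\\
\bottomrule
\end{tabular}
\caption{Leading-order values from Eqs.~(\ref{ra}), (\ref{Lc}) and (\ref{inv}) for $\cP_p=10^{-2}$ and $N_*=55$. The last row includes the term of Section 7. The detunings $\mu$ and $\sigma$ are measured from the exact critical point.}
\label{tab}
\end{table}

The $O(\ln L)$ term in Eq.~(\ref{N2}) makes $c$ and $\mu$ the least accurate entries. Also, Eq.~(\ref{crit}) does not locate the critical point to the precision $\sigma\sim10^{-4}$. A numerical study would have to locate it first and then apply the detunings.

\section{Positive running}

The preference for $\alpha_s>0$ in Eq.~(\ref{act}) is weak, but it can be accommodated exactly. Adding a second structure at large field values is a known device, see Ref.~\cite{Peng} and references therein. Here it can be realized holomorphically and solved in closed form. We replace
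\be
g\to g-\frac{M}{6g_0}\int_{t_c}^TY_1\,dT,\qquad
Y_1=\frac{\sqrt\pi\,D}{p\,t_*}\,T^2\left[1+{\rm erf}\left(p\ln\frac T{t_*}\right)\right],
\ee
which is holomorphic for ${\rm Re}\,T>0$.

By Eq.~(\ref{V}), this adds ${\rm Re}\,Y_1$ to $\cU$. Near the pivot, the terms quadratic in $Y_1$ are smaller by a factor $O(tY_1/t_0^3)$, which is below $10^{-3}$ in our example. So $V/V_0$ acquires a small smooth step centered at $t_*$. Its first three derivatives with respect to $\ln t$ at $t_*$ are
\be
\frac{2D}{t_*},\qquad 0,\qquad -\frac{4p^2D}{t_*}.
\ee
Those of the Starobinsky term are $2/t_*$, $-2/t_*$ and $2/t_*$. Therefore $\eta_V$ is unchanged. Using $\alpha_s\simeq-2V_\varphi V_{\varphi\varphi\varphi}/V^2$, we find
\be\label{run}
n_s=1-\frac8{3t_*},\qquad r=3(1+D)^2(1-n_s)^2,\qquad
\alpha_s=\tfrac12(1-n_s)^2(1+D)\left(2p^2D-1\right).
\ee
At the next order in slow roll \cite{SL}, $n_s$ receives a term proportional to $\alpha_s$. It is absorbed by reading $t_*$ about one e-fold before the pivot exit.

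For $n_s=0.9743$, $p=10$ and $D=0.091$, Eq.~(\ref{run}) gives $\alpha_s=0.0062$ and $r=0.0024$. The half-width of the step is about seven e-folds, so slow roll holds across it. The sinflaton mass squared changes by $-2H^2\partial_t^2Y_1$, or about one percent, and $N_1$ changes by less than one e-fold.

At $t_c$ the new term is suppressed by $e^{-p^2\ln^2(t_*/t_c)}\lesssim e^{-20}$. The analysis of the peak and of the vacuum is therefore unchanged, except that $A_s$ is replaced by $(1+D)^2A_s$ in Eqs.~(\ref{P0}) and (\ref{inv}). This gives $L>18$, and Eq.~(\ref{cond}) still holds across the window. The last row of Table~\ref{tab} is an example.

\section{Conclusion}

The limits on the PBH mass and on the tilt found in Refs.~\cite{AIK,IK} come from the functions $g$ tried there. With the racetrack function (\ref{g}), the same supergravity model covers the whole asteroid window at the Planck or the ACT tilt. It does so with 55 e-folds, on an attractor trajectory that ends in a Minkowski vacuum. Unlike the ACT potentials of Ref.~\cite{Peng}, it needs no separate large-field term to fit the tilt. Unlike the models of Refs.~\cite{AIV,WKY}, its running does not depend on the PBH mass. The minimal version is tested by Eq.~(\ref{ra}). With one more term, the central ACT values of both $n_s$ and $\alpha_s$ are reproduced at the pivot scale.

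The result has the following limitations.
\begin{itemize}
\item The derivation is asymptotic in $1/t_c$ and $1/L$. We computed the first correction to the critical point, but did not bound the remainders at finite values of these parameters.
\item The spectrum is that of linear perturbation theory, and we did not compute the PBH abundance. A different collapse threshold is absorbed in $L\propto\cP_p^{1/4}$. Since the peak is broad, evaporation bounds may trim the light end of the window.
\item As usual for PBH, the model is fine-tuned. Here $A$ must be within about $10^{-4}$ of the value that stops the field.
\item We did not study reheating, including whether it populates the minima at $y\ne0$. We also do not claim a string origin for Eq.~(\ref{g}), whose prefactors contain the large number $e^{at_c}$.
\end{itemize}

\appendix

\section{The goldstino scalar and the other minima}

For $\zeta=0$ and $X=T+\bar T$, the full potential is
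\be
V=\frac{|W_C|^2+X|W_T|^2+2\,{\rm Re}\left[W_T\left(\bar C\,\overline{W_C}-3\overline W\right)\right]}{3(X-|C|^2)^2}.
\ee
To second order in $C$, the only effect of $\zeta$ is to multiply $|W_C|^2$ by $1+4\zeta|C|^2/X$. At $y=0$ and large $\zeta$, the $C$-dependent terms are therefore
\be
12t^2\,\delta V=M(2g_T-3g)(C+\bar C)+2\zeta M^2\frac{(t-1)^2}{t}\left[1+O(1/\zeta)\right]|C|^2 .
\ee
The linear term shows that $C=0$ is not an exact solution. However, $t\gg1$ along the whole trajectory, so $C$ is always heavy, with $m_C^2\simeq\zeta M^2/9$. At its minimum $\zeta|C|^2/X=O(1/\zeta)$, which justifies the expansion, and
\be
\delta V\simeq-\frac{(3g-2g_T)^2}{24\zeta\,t(t-1)^2}\simeq-\frac{V_0}{\zeta}\left(\frac{t_0}{t}\right)^3 .
\ee
Relative to the Starobinsky slope $2V_0/t^2$, the slope of $\delta V$ is at most about $3t_c/(2\zeta)$. For $\zeta\gtrsim t_c^2$ this is a smooth $O(h)$ correction of the kind covered by Sec.~4.4. The explicit coefficients in Eq.~(\ref{crit}) apply for $\zeta\gg t_c^2$.

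The potential (\ref{U}) has further minima near $y=n\pi/a$, with integer $n$. On those lines
\be
\cU=\cU_0(t)+\frac{n^2\pi^2}{a^2}+(-1)^nAs\,\delta,\qquad \delta=1-\frac{Bs^2}{t_0^3}\left(\frac t2+\frac9{8a}\right),
\ee
where $\cU_0$ does not depend on $n$. The function $\cU_0/t^2$ is stationary at
\be
\frac{Bs^2}{t_0^3}\left(\frac t2+\frac{3}{4a}\right)=1+\frac3{4at}+O(h^2),
\ee
that is, at $\delta\simeq-3/(2at)$. The term $(-1)^nAs\,\delta$ shifts the minimum by its value at this point, plus a second-order amount that is the same for all $n$. With $s\simeq3t/\sqrt2$ and zero energy at $n=0$, we get for fixed $n\ne0$
\be
V_n\simeq\frac{V_0}{t_c^2}\left[\frac{n^2\pi^2}{a^2}+\big(1-(-1)^n\big)\frac{9A}{2\sqrt2\,a}\right]>0 .
\ee

\section{The function $\Sigma(\kappa)$}

Let $\rho=e^{-N}$, with dots denoting $d/d\rho$, and let $z=\rho^2/(1+\rho^3)$. On the critical trajectory, Eq.~(\ref{Q}) says that $q=Q/(\kappa\rho)$ obeys
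\be
\ddot q+(\kappa^2-\ddot z/z)\,q=0,\qquad q\to e^{i\kappa\rho}\quad(\rho\to\infty).
\ee
Let $\phi$ be the solution with $\phi\simeq\rho^2$ at the origin, and $\mathcal A$ its amplitude of oscillation at infinity. Evaluating the Wronskian of $q$ and $\phi$ at both ends gives $\sqrt\Sigma=\kappa^2\mathcal A/3$.

The Darboux transform $\chi=-(\kappa/3)\,z\,d(\phi/z)/d\rho$ satisfies
\be\label{chi}
\ddot\chi+(\kappa^2-U)\chi=0,\qquad U=\frac{6}{\rho^2(1+\rho^3)},\qquad \chi\simeq\frac{(\kappa\rho)^3}{15}\quad(\rho\to0),
\ee
and its amplitude at infinity is $\sqrt\Sigma$.

\paragraph{Small $\kappa$.} For $\kappa\rho\ll1$ the solution is $\chi\simeq(\kappa^3/3z)\int_0^\rho z^2d\rho$. At $\rho\gg1$ it tends to $\kappa^3I\rho/3$, where $I=\int_0^\infty z^2d\rho=4\pi/(9\sqrt3)$. Matching to a free wave gives $\Sigma\simeq I^2\kappa^4/9$, the first formula in Eq.~(\ref{Sig}).

\paragraph{Upper bound.} Put $\Omega=\kappa^2-U$. For any function $m(\rho)$, Eq.~(\ref{chi}) implies
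\be\label{E}
E=m\dot\chi^2-\dot m\chi\dot\chi+\left(\tfrac12\ddot m+m\Omega\right)\chi^2,\qquad
\dot E=\left(\tfrac12\dddot m+2\dot m\Omega+m\dot\Omega\right)\chi^2 .
\ee
For both choices of $m$ below, $m\simeq9/(\kappa\rho)^4$ at the origin and $m\to1$ at infinity. This gives $E(0)=\kappa^2$ and $E(\infty)=\kappa^2\Sigma$.

First take $m=1+3/(\kappa\rho)^2+9/(\kappa\rho)^4$, and write $U=6/\rho^2-v$ with $v=6\rho/(1+\rho^3)$. Then
\be
E=m\left(\dot\chi-\frac{\dot m\chi}{2m}\right)^2+\frac{\kappa^2+vm^2}{m}\chi^2,\qquad
\dot E=\frac{\chi^2}{m}\,\frac{d(vm^2)}{d\rho}.
\ee
So $E$ can grow only where $vm^2$ grows, that is, where
\be
1-\frac{3\rho^3}{1+\rho^3}>\frac{12(\kappa\rho)^2+72}{(\kappa\rho)^4+3(\kappa\rho)^2+9}.
\ee
The left-hand side must be positive and the right-hand side must be below one. This requires $\rho^3<1/2$ and $\kappa\rho>3.69$, which is impossible for $\kappa\le4.6$. For such $\kappa$ we conclude that $\Sigma<1$.

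For larger $\kappa$, in the region of growth we have $m^2<1.62$ and $\dot E/E\le m^2\dot v/\kappa^2$. Since $v$ has a single maximum, equal to $2^{5/3}$, it follows that $\ln\Sigma<5.2/\kappa^2$. Hence $\Sigma<1.3$ for all $\kappa$.

\paragraph{Large $\kappa$.} Now take $m=1+U/(2\kappa^2)+m_2/\kappa^4$ with $m_2=(3U^2-\ddot U)/8$. The terms of orders $\kappa^0$ and $\kappa^{-2}$ in Eq.~(\ref{E}) cancel, leaving
\be
\Sigma-1=\frac1{\kappa^6}\int_0^\infty R\,\chi^2d\rho,\qquad R=\tfrac12\dddot m_2-2\dot m_2U-m_2\dot U .
\ee
Near the origin $U\simeq6/\rho^2-6\rho$ and $m_2\simeq9/\rho^4-27/\rho$, which gives $R\simeq-945/\rho^4$. At infinity $R=O(\rho^{-10})$.

As $\kappa\to\infty$ at fixed $\varrho=\kappa\rho$, the function $\chi$ tends to $\varrho j_2(\varrho)$, where $j_2$ is the spherical Bessel function. It is bounded by a constant times $\min(1,\varrho^3)$, by its series at $\varrho\le1$ and by the preceding bound on $E$ at $\varrho\ge1$. Dominated convergence then gives
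\be
\kappa^3(\Sigma-1)\to-945\int_0^\infty\frac{j_2^2(\varrho)}{\varrho^2}\,d\varrho=-945\cdot\frac{\pi}{105}=-9\pi ,
\ee
which is the second formula in Eq.~(\ref{Sig}).

\end{document}
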